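\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lv}{lv}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\entfin}{\models_{\mathrm{fin}}}
\newcommand{\entunr}{\models_{\mathrm{unr}}}

\title{A Short Proof for Finite Open-World Query Answering\\
with Number Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A query is finitely entailed by a database and a set of constraints if it holds
in all finite extensions of the database that obey the constraints. Amarilli and
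Benedikt proved that, for conjunctive queries under unary inclusion dependencies
and functional dependencies of any arity, finite entailment is the same as
unrestricted entailment under the finite closure of the dependencies. We give a
short and self-contained proof of their theorem. We first build a possibly
infinite model whose elements carry weights with a finite sum. These weights
solve a finite system of linear equations, and an integer solution of that
system tells us how to glue a finite model together. Cyclic queries and
non-unary functional dependencies are covered from the start.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A database is often a partial description of a world that is known to obey some
constraints. In \emph{open-world query answering}, we are given a finite
instance~$I_0$, constraints~$\Sigma$ and a conjunctive query (CQ)~$q$, and we
ask whether $q$ is true in all extensions of~$I_0$ that satisfy~$\Sigma$. The
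unrestricted version of the problem (UQA) ranges over all extensions, and the
finite version (FQA) over the finite ones. The latter tends to be harder to
analyze, because the usual source of counterexamples, the chase, is in general
infinite.

Constraints for which the two versions agree are called \emph{finitely
controllable}. Examples are inclusion dependencies~\cite{JK,Rosati11} and
guarded sentences~\cite{BGO}. Functional dependencies (FDs) change the picture.
With arbitrary inclusion dependencies they lead to
undecidability~\cite{CLR,Rosati11}, and even with \emph{unary} inclusion
dependencies (UIDs) they can express counting arguments. Suppose that each
element with a predecessor has a successor, and that no element has two
predecessors. In a finite instance, each element with a successor must then have
a predecessor, but this fails on a one-way infinite path.

Cosmadakis, Kanellakis and Vardi~\cite{CKV} showed that such arguments yield all
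the UIDs and FDs implied in the finite, which form the \emph{finite closure}.
For some description logics, hence in arity two, Rosati~\cite{Rosati08} and
Ib\'a\~nez-Garc\'ia, Lutz and Schneider~\cite{ILS} reduced FQA to UQA by adding
consequences of this kind. Amarilli and Benedikt did so in arbitrary arity:

\begin{theorem}[\cite{AB15,AB20}]
\label{thm:intro}
Under UIDs and FDs, a finite instance entails a CQ over finite instances if and
only if it entails it over all instances under the finite closure of the
dependencies.
\end{theorem}

They deduced that FQA for this class is NP-complete, and in PTIME in data
complexity. Their proof of the theorem, whose journal version~\cite{AB20} runs
to 73 pages, is the only one that we know of. It starts with unary FDs, acyclic
queries and reversible dependencies, and removes these restrictions one at a
time. This takes thrifty chase steps, a locality theorem for the chase,
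manageable partitions of the UIDs, envelopes of reusable tuples, and a mixed
product with groups.

\emph{This paper gives a short proof of Theorem~\ref{thm:intro}, in full
generality, that uses none of these five devices.} The main difficulty in
building a finite model is to decide which elements to reuse, and to ensure that
there are enough of them. We leave this to linear algebra. In a first step, we
give fresh elements to the positions where Amarilli and Benedikt reuse old ones,
but we give these elements a small weight. The resulting model may be infinite,
yet its total weight is finite. In a second step, we add up the weights of the
elements that look alike locally. The sums form a positive solution to the
equations that say when copies of a few finite pieces can be glued together, and
so these equations have a solution in positive integers.

Several ingredients come from earlier work. From~\cite{AB15} we keep the goal of
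a model that is sound for small queries, the balancing of mutually determining
positions by extra elements, the distinction between dangerous and non-dangerous
positions, and dense relations made of restrictions of functions. The ordering
of positions by cardinality is from~\cite{CKV}. Bounded simulations are used for
FQA in~\cite{ILS,AB15}, and covers of large girth follow Otto~\cite{Otto}.
Completing a partial cover of a graph goes back to Hall and
Stallings~\cite{Hall,Stallings}. Linear systems over types are a standard tool
for finite models in arity two~\cite{LST,PH}, and solving gluing equations with
a measure on an infinite object is familiar in geometry and graph
theory~\cite{Bowen,Elek,Agol,Woodhouse}. What we add is the model of finite
total weight, and the observation that it can be glued into a finite model of
the FDs. We prove everything that we use, apart from basic linear algebra and
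graph theory.

\paragraph{Paper structure.}
After the definitions of Section~\ref{sec:background},
Section~\ref{sec:overall} reduces the theorem to two propositions, one for each
step. They are proved in Sections~\ref{sec:graded} and~\ref{sec:gluing}, which
are independent of each other. The appendix proves four elementary lemmas, in a
paragraph or two each.

\section{Background}
\label{sec:background}

\paragraph{Instances.}
We work over a finite schema of relations of arity at least~$1$. A relation $R$
of arity $n$ has \emph{positions} $R^1,\dots,R^n$. We write $\Pos$ for the set
of all positions, and denote its members by $p,r,s$. An \emph{instance} $I$ is a
possibly infinite set of \emph{facts} $R(a_1,\dots,a_n)$, and $\dom(I)$ is the
set of their elements. We write $F[p]$ for the element at position $p$ of a
fact~$F$, and $\pi_p(I)$ for the set of elements that occur at~$p$ in~$I$. A
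\emph{superinstance} of $I$ is an instance containing~$I$. A
\emph{homomorphism} from $I$ to $I'$ is a map $\dom(I)\to\dom(I')$ that sends
facts to facts.

\paragraph{Constraints.}
A \emph{UID} is written $p\subseteq s$, and holds in $I$ if
$\pi_p(I)\subseteq\pi_s(I)$. An \emph{FD} is written $L\to s$, where $s$ is a
position of some relation $R$ and, as in~\cite{AB15}, $L$ is a non-empty set of
positions of~$R$. It holds in $I$ if any two $R$-facts that agree on $L$ agree
on~$s$. We write $p\to s$ for $\{p\}\to s$. Trivial dependencies such as
$p\subseteq p$ and $p\to p$ are allowed.

\paragraph{QA problems.}
A (Boolean) \emph{CQ} $q$ is an existentially quantified conjunction of atoms,
which may contain constants. It holds in $I$ if its atoms have a homomorphism
to~$I$ that fixes the constants. We write $(I_0,\Sigma)\entunr q$ if $q$ holds
in every superinstance of $I_0$ that satisfies~$\Sigma$, and
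$(I_0,\Sigma)\entfin q$ if it holds in every finite one. Free variables are
handled by substituting constants for them.

\paragraph{Finite closure.}
The \emph{finite closure} $\Sigma^*$ of a set $\Sigma$ of UIDs and FDs consists
of the UIDs and FDs that hold in all finite instances satisfying~$\Sigma$. We
call $\Sigma$ \emph{finitely closed} if $\Sigma^*=\Sigma$. Note that $\Sigma^*$
is finitely closed and has the same finite models as~$\Sigma$.

\paragraph{Covers.}
Our \emph{graphs} are finite and bipartite, with \emph{left} and \emph{right}
vertices. Parallel edges are allowed, and form cycles of length~$2$. Consider a
map from a graph $H$ to a graph $B$, on vertices and on edges, that preserves
sides and incidence. We say that a vertex or edge of $H$ lies \emph{over} its
image. We call $H$ a \emph{partial cover} of $B$ if, whenever $v$ lies over $u$
and $e$ is an edge at~$u$, at most one edge at $v$ lies over~$e$. It is a
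\emph{cover} if there is always exactly one. The following is classical (see
Appendix~\ref{apx:girth}).

\begin{lemma}[Girth]
\label{lem:girth}
For any graph $B$ and integer~$\ell\geq1$, some cover of $B$ has a vertex over
each vertex of~$B$ and has no cycle of length at most~$\ell$.
\end{lemma}

\section{Main Result and Overall Approach}
\label{sec:overall}

In the notation above, Theorem~\ref{thm:intro} reads:

\begin{theorem}[Main theorem]
\label{thm:main}
For any set $\Sigma$ of UIDs and FDs, finite instance $I_0$ and CQ~$q$, we have
$(I_0,\Sigma)\entfin q$ if and only if $(I_0,\Sigma^*)\entunr q$.
\end{theorem}

\subsection{Rephrasing with sound models}

We will turn an arbitrary counterexample into a finite one that satisfies no
additional small query.

\begin{definition}
Let $I$ and $U$ be superinstances of~$I_0$. We call $I$ \textbf{$k$-sound
for~$U$} if every set $A$ of at most $k$ facts of $I$ has a homomorphism to $U$
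that fixes the elements of $\dom(A)\cap\dom(I_0)$.
\end{definition}

This relation is transitive, as the image of $A$ again has at most $k$ facts.

\begin{theorem}[Sound models]
\label{thm:sound}
Let $\Sigma$ be finitely closed, let $I_0$ be a finite instance satisfying its
FDs, let $U$ be a superinstance of $I_0$ satisfying its UIDs, and let $k\geq1$.
Then some finite superinstance of $I_0$ satisfies $\Sigma$ and is $k$-sound
for~$U$.
\end{theorem}

When $U$ is the chase of $I_0$ by the UIDs, this gives the Universal Models
Theorem of~\cite{AB15}.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:sound}]
Finite models of $\Sigma$ satisfy~$\Sigma^*$, so $(I_0,\Sigma^*)\entunr q$
implies $(I_0,\Sigma)\entfin q$. Conversely, let $U\supseteq I_0$ satisfy
$\Sigma^*$ but not~$q$. Then $I_0$ satisfies the FDs of~$\Sigma^*$. Apply
Theorem~\ref{thm:sound} to~$\Sigma^*$, with $k$ at least the number of atoms
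of~$q$, to get a finite model~$I$. Rename the elements of
$\dom(I)\setminus\dom(I_0)$ so that none is a constant of~$q$. A match of $q$
in $I$ would use at most $k$ facts and have its constants in $\dom(I_0)$, so it
would give a match in~$U$. Hence $q$ fails in~$I$.
\end{proof}

We now fix $\Sigma$, $I_0$, $U$ and $k$ as in Theorem~\ref{thm:sound}. We assume
that $I_0$ is non-empty, since otherwise the empty instance will do. We also
assume that \emph{every relation has a fact in~$U$}. To ensure this, delete the
other relations and the dependencies that mention them. What remains is finitely
closed. The deleted dependencies hold vacuously in any instance over the
remaining relations, because $U$ shows that no UID leads from a remaining
relation to a deleted one.

From now on, $p\subseteq s$ and $p\to s$ mean that these dependencies are
in~$\Sigma$. Both relations are reflexive and transitive.

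\subsection{Passing through models of finite mass}

For two positions $r,s$ of the same relation, define
\[
  d(r,s)=\bigl|\{p : p\to s \text{ and } p\not\to r\}\bigr|.
\]
Thus $d(r,s)=0$ if and only if $s\to r$. In the language of~\cite{AB15},
$d(r,s)$ is positive exactly when $s$ is non-dangerous for~$r$.

\begin{definition}
\label{def:graded}
A \textbf{graded} instance is a superinstance $C$ of $I_0$ in which each element
$a$ has a \textbf{level} $\lv(a)\in\mathbb N$, and each fact of $C\setminus I_0$
has a distinguished position, its \textbf{handle}, such that:
\begin{enumerate}
\item[(G1)] if two distinct facts have the same element at the same position,
  then both are in~$I_0$;
\item[(G2)] the elements of $I_0$ have level~$0$, and a fact
  $F\in C\setminus I_0$ with handle $r$ satisfies $\lv(F[s])=\lv(F[r])+d(r,s)$
  at each of its positions~$s$.
\end{enumerate}
It has \textbf{finite mass} if $\sum_{a\in\dom(C)}K^{-\lv(a)}$ is finite for some
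integer $K\geq1$.
\end{definition}

Condition (G1) is the unique witness property of~\cite{AB15}. Since $I_0$
satisfies the FDs, it implies that graded instances do too.

\begin{example}
\label{exa:tree}
Consider $R^2\subseteq R^1$, $R^3\subseteq R^1$ and $\{R^2,R^3\}\to R^1$. The
chase of $R(a,b,c)$ is an infinite binary tree, and $d(R^1,R^2)=d(R^1,R^3)=1$.
With $R^1$ as the handle of each new fact, the tree is graded and has $2^{j+1}$
elements at each level $j\geq1$. So it has finite mass, with $K=3$.

Suppose instead that $\Sigma$ makes a binary relation $R$ a permutation. The
chase of $R(a,b)$ is now a two-way infinite path, and $d$ is zero. All elements
of the path must have level~$0$, so to get finite mass we have to close it into
a long cycle.
\end{example}

By transitivity of $k$-soundness, Theorem~\ref{thm:sound} follows from the next
two propositions.

\begin{proposition}[Graded models]
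\label{prp:graded}
Some graded instance of finite mass satisfies the UIDs and is $k$-sound for~$U$.
\end{proposition}

\begin{proposition}[Gluing]
\label{prp:gluing}
If a graded instance $C$ of finite mass satisfies the UIDs, then some finite
superinstance of $I_0$ satisfies $\Sigma$ and is $k$-sound for~$C$.
\end{proposition}

\section{Building a Graded Model}
\label{sec:graded}

This section proves Proposition~\ref{prp:graded}. We satisfy the UIDs level by
level, closing up into long cycles the parts of the chase that would stay at one
level forever.

\subsection{Layers and completions}

The first lemma is the counting argument of~\cite{CKV}. It is proved in
Appendix~\ref{apx:layers}.

\begin{lemma}[Layers]
\label{lem:layers}
We can partition $\Pos$ into \textbf{layers} $X_1,\dots,X_m$ such that, for all
$p\in X_i$ and $s\in X_{i'}$:
\begin{itemize}
\item if $p\subseteq s$ then $i\leq i'$, with equality only if $s\subseteq p$;
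\item if $s\to p$ then $i\leq i'$, with equality only if $p\to s$.
\end{itemize}
\end{lemma}

Put $p$ and $s$ in the same \textbf{ID-class} if $p\subseteq s\subseteq p$, and
in the same \textbf{FD-class} if $p\to s\to p$. Each class is contained in one
layer. We view the layer $X_i$ as a graph~$B_i$: its left vertices are the
ID-classes in~$X_i$, its right vertices are the FD-classes in~$X_i$, and each
position $p\in X_i$ is an edge joining its two classes. An instance will give us
partial covers of~$B_i$, which we complete by the following lemma, proved in
Appendix~\ref{apx:completion}.

\begin{lemma}[Completion]
\label{lem:completion}
For any graph $B$ and integer~$\ell\geq1$, there is a constant $M_B$ with the
following property. Every partial cover $H$ of $B$, with $n$ vertices, extends to
a cover $H'$ of $B$ with at most $M_B\,n$ vertices, in which any set of at most
$\ell$ edges outside $H$ forms a forest with at most one vertex of $H$ in each
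tree.
\end{lemma}

\subsection{Stages}

Say that an element \textbf{needs} a position $s$ in an instance if it occurs at
some position $p$ with $p\subseteq s$. The UIDs hold exactly when every element
occurs at all positions that it needs. For $j\in\mathbb N$ and $1\leq i\leq m$,
\textbf{stage $(j,i)$} takes care of the needs of level $j$ in layer~$X_i$. It
extends a finite graded instance $J$ to an instance~$J'$, as follows.

We first define a partial cover $H$ of~$B_i$.
\begin{itemize}
\item Over an ID-class~$c$, there is a vertex $(c,a)$ for each element $a$ of
  level $j$ that needs the positions of~$c$. We say that it \emph{carries}~$a$.
\item Over an FD-class~$\Pi$, there is a vertex for each distinct tuple
  $(a_p)_{p\in\Pi}$ of elements of level~$j$ that is the projection to $\Pi$ of a
  fact of~$J$. For each $p\in\Pi$, an edge over $p$ joins it to $(c,a_p)$, where
  $c$ is the ID-class of~$p$.
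\end{itemize}
Since $J$ satisfies the FDs, a tuple over $\Pi$ is determined by any one of its
entries, so $H$ is indeed a partial cover. By (G2), the elements of a fact at
the positions of one FD-class all have the same level. Hence, for $p\in c$,
\begin{equation}
\label{eq:edge}
  (c,a)\text{ has an edge over $p$ in $H$}\iff a\in\pi_p(J).
\end{equation}

Extend $H$ to a cover $H'$ by the Completion Lemma, with $\ell=k\,|\Pos|$. Call
the vertices and edges of $H$ \emph{old} and the others \emph{new}. Old right
vertices already had all their edges, so the new edges are exactly the edges at
new right vertices. Let each new left vertex carry its own fresh element of
level~$j$. For each new right vertex, over some class~$\Pi$, we add to $J$ a
fact $F$ of the relation of~$\Pi$, with any $r\in\Pi$ as its handle:
\begin{itemize}
\item for $p\in\Pi$, $F[p]$ is the element carried by the neighbor along the
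  edge over~$p$;
\item for $s\notin\Pi$, $F[s]$ is a fresh element of level $j+d(r,s)$, called a
  \emph{filler}.
\end{itemize}
This defines~$J'$.

\begin{lemma}[Stages]
\label{lem:stage}
There is a constant~$M$, independent of $j$, $i$ and~$J$, such that:
\begin{enumerate}
\item[(a)] $J'$ is graded, and $|\dom(J')|\leq M\,|\dom(J)|$.
\item[(b)] The needs of the elements of $J$ do not change. New elements have
  level at least~$j$, and those of level $j$ need no position in a layer
  before~$X_i$. In~$J'$, every element of level $j$ occurs at all positions of
  $X_i$ that it needs.
\item[(c)] If $J$ is $k$-sound for~$U$, then so is~$J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition (G2) holds by construction, as $d(r,p)=0$ for $p\in\Pi$. For (G1),
take a new fact $F$ and a position $p$ of it. If $F[p]$ is a filler, it occurs
nowhere else. Otherwise it is carried by a unique vertex over the ID-class
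of~$p$, whose only edge over $p$ is the new edge leading to the vertex of~$F$.
So no other new fact has this element at~$p$, and by~\eqref{eq:edge} no fact of
$J$ does.

The graph $H$ has at most $|\dom(J)|$ vertices over each vertex of~$B_i$, and
each vertex of $H'$ creates at most $|\Pos|$ elements. The Completion Lemma thus
gives the size bound.

(b) Elements of $J$ are only put at positions that they already need, so their
needs do not change. As $H'$ is a cover, the element carried by a vertex over
$c$ occurs in $J'$ at all positions of~$c$. This settles the elements of~$J$.
The element of a new vertex over $c$ occurs at no other position, so by the
Layers Lemma everything else that it needs is in later layers. Last, if a filler
at $s$ has level~$j$, then $d(r,s)=0$, so $s\to r$. As $s\notin\Pi$, the Layers
Lemma puts $s$ in a layer after~$X_i$, and the filler only needs positions in
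such layers.

(c) Let $A\subseteq J'$ have at most $k$ facts. The right vertices of the facts
of $A\setminus J$ have at most $\ell$ edges in total, all new. These edges
therefore form a forest with at most one old vertex per tree, which must be a
left vertex. Root each tree at its old vertex if it has one, and at any left
vertex otherwise. For each old root $(c,a)$, choose a fact of $J$ witnessing
that $a$ needs the positions of~$c$. Each tree accounts for at least one fact of
$A\setminus J$, so the chosen facts and $A\cap J$ together number at most~$k$.
They thus have a homomorphism $h$ to $U$ that fixes the elements of~$I_0$. Note
that $h$ is defined on all of $\dom(A)\cap\dom(J)$.

We extend $h$ down each tree, so that the element of a left vertex over $c$ is
always sent to an element that occurs in $U$ at all positions of~$c$. For an old
root, this holds by the choice of its fact and because $U$ satisfies the UIDs.
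For a new root it can be arranged, as no relation is empty in~$U$. Now let a
right vertex, with fact~$F$, be joined to its parent by an edge over~$p$. Pick
$F'\in U$ with $F'[p]=h(F[p])$, and set $h(F[s])=F'[s]$ at the other
positions~$s$. This is legitimate, because these $F[s]$ are fillers or are
carried by children, so they are distinct new elements on which $h$ is not yet
defined. The requirement holds for the children, again because $U$ satisfies the
UIDs. In the end $h$ maps $A$ to~$U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:graded}]
Start from~$I_0$, which is graded and $k$-sound for~$U$. Run all stages $(j,i)$
in lexicographic order, and let $C$ be the union of the instances obtained. By
(a) and~(c), $C$ is graded and $k$-sound for~$U$. By~(b), after stage $(j,i)$ the
elements of level $j$ occur at all positions of $X_i$ that they need, and later
stages preserve this. So $C$ satisfies the UIDs.

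By~(b), all elements of level $j$ exist after the first $m(j+1)$ stages. By~(a),
there are at most $|\dom(I_0)|\,M^{m(j+1)}$ of them. Hence the mass is finite for
any integer $K>M^m$.
\end{proof}

\section{From Finite Mass to Finite Models}
\label{sec:gluing}

This section proves Proposition~\ref{prp:gluing}. Fix $C$ and an integer $K$ for
which the \textbf{weights} $w(a)=K^{-\lv(a)}$ have a finite sum.

\subsection{Colors and templates}

We define equivalence relations $\equiv_j$ on $\dom(C)$. Let $a\equiv_0 b$ if
$a=b$ or if neither is in $\dom(I_0)$. Let $a\equiv_{j+1}b$ if $a\equiv_j b$ and,
for each position~$p$, one of the following holds:
\begin{itemize}
\item neither $a$ nor $b$ occurs at $p$ in $C\setminus I_0$;
\item both do, in facts $F$ and $F'$ such that $F[s]\equiv_j F'[s]$ for all~$s$.
\end{itemize}
The facts $F$ and $F'$ are unique by (G1). By induction, each $\equiv_j$ has
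finitely many classes. We call the classes of $\equiv_k$ \textbf{colors}. Each
element of $I_0$ is alone in its color, and elements of the same color occur at
the same positions. The \textbf{ports} of a color $t$ are the positions at which
its elements occur in $C\setminus I_0$, together with an extra symbol $0$ if
$t=\{a\}$ with $a\in\dom(I_0)$.

We will replace facts by finite instances whose columns have sizes proportional
to the weights. These are given by the next lemma, a variant of the dense
interpretations of~\cite{AB15} that is proved in Appendix~\ref{apx:dense}.

\begin{lemma}[Dense instances]
\label{lem:dense}
For each position $r$ of a relation~$R$, there is a finite non-empty set $D_r$
of $R$-facts that satisfies the FDs, in which each element occurs at only one
position, and such that $|\pi_s(D_r)|=K^{-d(r,s)}\,|\pi_r(D_r)|$ for all
positions $s$ of~$R$.
\end{lemma}

In the first part of Example~\ref{exa:tree}, $D_{R^1}$ describes a $K\times K$
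grid: each fact lists a cell, its row and its column.

A \textbf{template} is a finite instance whose elements are labeled by pairs of
a color and one of its ports. We use the following templates:
\begin{itemize}
\item The template $T_0$ is~$I_0$, with each element $a$ labeled $(\{a\},0)$.
\item For a fact $F\in C\setminus I_0$ with handle~$r$, the template of $F$
  is~$D_r$, with each element at position $s$ labeled $(t,s)$, where $t$ is the
  color of $F[s]$.
\end{itemize}
There are finitely many templates, and they all satisfy the FDs.

\subsection{Gluing equations}

Let $n_T(t,p)$ be the number of elements labeled $(t,p)$ in a template~$T$. We
want to take $x_t$ elements of each color $t$ and $y_T$ copies of each
template~$T$, and attach each element to exactly one copy through each of its
ports. This calls for
\begin{equation}
\label{eq:gluing}
  x_t=\sum_T n_T(t,p)\,y_T
  \qquad\text{for each color $t$ and each port $p$ of $t$.}
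\end{equation}

\begin{lemma}[Gluing equations]
\label{lem:equations}
The system~\eqref{eq:gluing} has a solution in positive integers.
\end{lemma}

\begin{proof}
For $F\in C\setminus I_0$ with handle~$r$, let $\mu(F)=w(F[r])/|\pi_r(D_r)|$. By
(G2) and Lemma~\ref{lem:dense}, we have $|\pi_s(D_r)|\,\mu(F)=w(F[s])$ at each
position $s$ of~$F$. Set
\[
  x_t=\sum_{a\in t}w(a),\qquad y_{T_0}=1,\qquad
  y_T=\sum_{F\text{ with template }T}\mu(F)\quad(T\neq T_0).
\]
These numbers are positive. They are finite because the weights have a finite
sum and, by (G1), each element is in at most $|\Pos|$ facts of $C\setminus I_0$.
For $p=0$, both sides of~\eqref{eq:gluing} equal~$1$. When $p$ is a position,
the right side is the sum of $w(F[p])$ over the facts $F\in C\setminus I_0$ with
$F[p]\in t$. Each element of $t$ is $F[p]$ for exactly one such fact, so this
sum is~$x_t$.

We thus have a positive real solution. The system is finite and homogeneous with
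integer coefficients, so its solution space has a rational basis, and rational
solutions are dense in it. Take a positive rational solution and clear
denominators.
\end{proof}

\subsection{The finite model}

Fix a solution in positive integers. Build a graph with $x_t$ left vertices of
each color $t$ and $y_T$ right vertices for each template~$T$. Give each right
vertex one edge for each element of its template, with the label of that
element. By~\eqref{eq:gluing}, exactly $x_t$ edges have label $(t,p)$, and we
attach them bijectively to the left vertices of color~$t$.

By the Girth Lemma, this graph has a cover $\Gamma$ with no cycle of length at
most~$2k$, and with a vertex over every vertex. Let $\Gamma$ inherit the colors,
templates and labels. It is still true that each left vertex has exactly one
edge for each port of its color, and that each right vertex has exactly one edge
for each element of its template.

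The \textbf{block} of a right vertex of $\Gamma$ is its template, with each
element replaced by the left end of the corresponding edge. As $\Gamma$ has no
parallel edges, a block is an isomorphic copy of its template. Let $I$ be the
union of all blocks. We identify one copy of $T_0$ with~$I_0$, so that $I$ is a
finite superinstance of~$I_0$ in which each $a\in\dom(I_0)$ has color~$\{a\}$.

\begin{proof}[Proof of Proposition~\ref{prp:gluing}]
We check that $I$ satisfies $\Sigma$ and is $k$-sound for~$C$.

\emph{UIDs.} Let $v$ be an element of $I$ of color~$t$. A port $p\neq0$ puts $v$
at position $p$ and no other. The port~$0$, if $t=\{a\}$ has it, puts $v$ at the
positions of $a$ in~$I_0$. So $v$ occurs in $I$ at the same positions as the
members of $t$ do in~$C$, and $C$ satisfies the UIDs.

\emph{FDs.} By (G1), no position of $a$ in $I_0$ is a port of~$\{a\}$. So
different ports of $v$ put it at different positions, and $v$ occurs at any
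given position in at most one block. Two facts that agree on the left side of an
FD are therefore in the same block, which satisfies the FD.

\emph{Soundness.} For $v\in\dom(I)$, $b\in\dom(C)$ and $j\leq k$, write
$v\approx_j b$ if $b$ is $\equiv_j$-equivalent to the members of the color
of~$v$. We claim:
\begin{quote}
If $v$ is in a block and $v\approx_{j+1}b$ with $j<k$, then the block has a
homomorphism $h$ to $C$ with $h(v)=b$ and $u\approx_j h(u)$ for all its
elements~$u$.
\end{quote}
If the block is a copy of~$T_0$, then $v$ is the copy of some $a\in\dom(I_0)$, so
$b=a$, and we map the block back to~$I_0$. Otherwise the block is a copy of the
template of some fact~$F$, with $v$ at some position~$p$. Then
$F[p]\equiv_{j+1}b$, so $C$ has a fact $F'$ with $F'[p]=b$ and
$F'[s]\equiv_j F[s]$ for all~$s$. Send all elements at position $s$ of the block
to $F'[s]$. This is well defined, as each of them occurs at only one position of
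the block, and it proves the claim.

Now let $A\subseteq I$ have at most $k$ facts, and choose at most $k$ blocks that
contain them. The edges of $\Gamma$ at these blocks form a forest, since a cycle
among them would have length at most~$2k$. Root each tree at a left vertex, and
map the root to a member of its color. Then go down the tree, applying the claim
with $j=k-i$ to the $i$-th block on each branch. Each block shares only its
parent vertex with the blocks treated before it, so the maps fit together. We
get a homomorphism $h$ from $A$ to $C$ with $u\approx_0h(u)$ for all~$u$, which
implies that $h$ fixes the elements of~$I_0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:sound}, and with it that of the
Main Theorem.

\section{Conclusion}
\label{sec:conclusion}

We have reproved that UIDs and FDs are finitely controllable up to finite
closure, by way of a model of finite mass. Each source of difficulty is confined
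to one short argument. The counting consequences of finiteness enter through the
Layers Lemma, non-unary FDs through the dense instances, and cyclic queries
through covers of large girth. It would be interesting to know which richer
constraint languages admit models of finite mass, as the gluing step looks only
at bounded neighborhoods and at the sizes of columns.

\begin{thebibliography}{99}
\small

\bibitem{Agol}
I.~Agol. The virtual Haken conjecture. With an appendix by I.~Agol, D.~Groves
and J.~Manning. \emph{Doc. Math.}, 18, 2013. arXiv:1204.2810.

\bibitem{AB15}
A.~Amarilli and M.~Benedikt. Finite open-world query answering with number
restrictions. In \emph{LICS}, pages 305--316, 2015. Extended version:
arXiv:1505.04216.

\bibitem{AB20}
A.~Amarilli and M.~Benedikt. Finite open-world query answering with number
restrictions. \emph{ACM Trans. Comput. Log.}, 21(4), article~27, 2020.
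arXiv:2003.02521.

\bibitem{BGO}
V.~B\'ar\'any, G.~Gottlob, and M.~Otto. Querying the guarded fragment.
\emph{Log. Methods Comput. Sci.}, 10(2), 2014.

\bibitem{Bowen}
L.~Bowen. Periodicity and circle packings of the hyperbolic plane.
\emph{Geom. Dedicata}, 102, 2003.

\bibitem{CLR}
A.~Cal\`i, D.~Lembo, and R.~Rosati. On the decidability and complexity of query
answering over inconsistent and incomplete databases. In \emph{PODS}, 2003.

\bibitem{CKV}
S.~S. Cosmadakis, P.~C. Kanellakis, and M.~Y. Vardi. Polynomial-time implication
problems for unary inclusion dependencies. \emph{J. ACM}, 37(1), 1990.

\bibitem{Elek}
G.~Elek. On the limit of large girth graph sequences. \emph{Combinatorica}, 30,
2010. arXiv:0811.1149.

\bibitem{Hall}
M.~Hall, Jr. Coset representations in free groups. \emph{Trans. Amer. Math.
Soc.}, 67, 1949.

\bibitem{ILS}
Y.~Ib\'a\~nez-Garc\'ia, C.~Lutz, and T.~Schneider. Finite model reasoning in
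Horn description logics. In \emph{KR}, pages 288--297, 2014.

\bibitem{JK}
D.~S. Johnson and A.~Klug. Testing containment of conjunctive queries under
functional and inclusion dependencies. \emph{J. Comput. Syst. Sci.}, 28(1),
1984.

\bibitem{LST}
C.~Lutz, U.~Sattler, and L.~Tendera. The complexity of finite model reasoning in
description logics. \emph{Inf. Comput.}, 199, 2005.

\bibitem{Otto}
M.~Otto. Modal and guarded characterisation theorems over finite transition
systems. \emph{Ann. Pure Appl. Logic}, 130, 2004.

\bibitem{PH}
I.~Pratt-Hartmann. Data-complexity of the two-variable fragment with counting
quantifiers. \emph{Inf. Comput.}, 207(8), 2009.

\bibitem{Rosati08}
R.~Rosati. Finite model reasoning in DL-Lite. In \emph{ESWC}, 2008.

\bibitem{Rosati11}
R.~Rosati. On the finite controllability of conjunctive query answering in
databases under open-world assumption. \emph{J. Comput. Syst. Sci.}, 77(3),
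2011.

\bibitem{Stallings}
J.~R. Stallings. Topology of finite graphs. \emph{Invent. Math.}, 71, 1983.

\bibitem{Woodhouse}
D.~J. Woodhouse. Revisiting Leighton's theorem with the Haar measure.
arXiv:1806.08196, 2018.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:background}: Background}

\subsection{Proof of the Girth Lemma (Lemma~\ref{lem:girth})}
\label{apx:girth}

We use the standard proof that free groups are residually finite. Let $W$ be the
set of reduced words of length at most $\ell$ in the free group on the edges
of~$B$, and let $G$ be the group of permutations of~$W$, acting on the right.
Right multiplication by an edge $e$ is a partial injection on~$W$. Extend it to a
permutation~$\gamma_e$. For any $e_1^{\pm1}\cdots e_n^{\pm1}$ in~$W$, the product
$\gamma_{e_1}^{\pm1}\cdots\gamma_{e_n}^{\pm1}$ sends the empty word to that word,
so it is not the identity when $n\geq1$.

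The cover has a vertex $(u,g)$ for each vertex $u$ of $B$ and each $g\in G$. For
each edge $e$ of~$B$, with left end $u$ and right end~$v$, and each $g\in G$, it
has an edge over $e$ from $(u,g)$ to $(v,g\gamma_e)$. Read a cycle of length $n$
from one of its left vertices, and let $e_1,\dots,e_n$ be the images of its
edges. Then $\gamma_{e_1}\gamma_{e_2}^{-1}\cdots\gamma_{e_n}^{-1}$ is the
identity. Consecutive edges of the cycle have different images, so the
corresponding word is reduced. Hence $n>\ell$.\qed

\section{Proofs for Section~\ref{sec:graded}: Building a Graded Model}

\subsection{Proof of the Layers Lemma (Lemma~\ref{lem:layers})}
\label{apx:layers}

Draw an arc from $p$ to $s$ whenever $p\subseteq s$ or $s\to p$, and let the
layers be the strongly connected components, in topological order. This gives
$i\leq i'$ in both cases. Let $I$ be a finite model of~$\Sigma$. If
$p\subseteq s$, then $\pi_p(I)$ is a subset of $\pi_s(I)$. If $s\to p$, then the
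facts of $I$ define a surjection from $\pi_s(I)$ to $\pi_p(I)$. So $|\pi_p(I)|$
never decreases along an arc, and is constant on each layer. Within a layer, the
inclusions are therefore equalities and the surjections are bijections. The
reverse dependencies thus hold in all finite models of~$\Sigma$, and they belong
to $\Sigma$ because it is finitely closed.\qed

\subsection{Proof of the Completion Lemma (Lemma~\ref{lem:completion})}
\label{apx:completion}

Let $\Omega$ be the cover of $B$ given by the Girth Lemma for~$\ell$. Add
isolated vertices to $H$ until exactly $n$ vertices lie over each vertex of~$B$,
and call all these vertices \emph{central}. The edges over an edge $e$ of $B$
form a partial matching between two sets of size~$n$. Extend it to a perfect
matching. For each added edge~$xy$, say over $e$ and with $x$ on the left, take
a fresh copy of $\Omega$ and an edge $x'y'$ over $e$ in it, with $x'$ on the
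left. Replace the edges $xy$ and $x'y'$ by $xy'$ and~$x'y$. The result $H'$ is a
cover that contains $H$ and has at most $n\,(|V(B)|+|E(B)|\,|V(\Omega)|)$
vertices.

Consider a path between two distinct central vertices, or a cycle through a
central vertex, that uses no edge of~$H$. It must enter some copy of $\Omega$ at
one of $x',y'$ and leave it at the other. In between, it follows a path that
forms a cycle of $\Omega$ with the removed edge $x'y'$, so it has more than
$\ell$ edges in all. A cycle through no central vertex lies in one copy
of~$\Omega$, so it also has more than $\ell$ edges. Hence any $\ell$ or fewer
edges outside $H$ form a forest with at most one central vertex per tree.\qed

\section{Proofs for Section~\ref{sec:gluing}: From Finite Mass to Finite Models}

\subsection{Proof of the Dense Instances Lemma (Lemma~\ref{lem:dense})}
\label{apx:dense}

Let $Z$ be the set of positions $p$ of $R$ with $p\not\to r$. For each position
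$s$ of~$R$, let $Z_s=\{p\in Z: p\not\to s\}$, so that $Z_r=Z$ and
$|Z_s|=|Z|-d(r,s)$. For each function $f:Z\to\{1,\dots,K\}$, let $D_r$ contain
the fact $F_f$ defined by $F_f[s]=(s,f|_{Z_s})$. Each element occurs at only one
position, and $|\pi_s(D_r)|=K^{|Z_s|}$, as required.

Two facts $F_f$ and $F_g$ agree at $s$ if and only if $p\to s$ for every $p$ with
$f(p)\neq g(p)$. Suppose that they agree on~$L$, and that $L\to s$ is
in~$\Sigma$. Then each such $p$ determines all positions of~$L$, so $p\to s$
because $\Sigma$ is closed under implication. Hence the two facts agree
at~$s$.\qed

\end{document}
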